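\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cG}{{\cal G}}

\begin{document}

\noindent
{\bf EVOLUTION LOOPS OF LEAST AREA AND ROBUST SPIN-$1/2$ ROTATIONS}

\vspace{0.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A family of magnetic fields is constructed for which the final spin
evolution is found exactly at every value of the magnetic moment. These
fields induce {\it evolution loops\/}, or any other rotation, insensitive
to an error in that moment up to any prescribed order, and it is proved
that no field of smaller pulse area does so. For loops, phase shifts and
spin flips the problem is also solved among the fields confined to a plane.
Each order of a loop costs asymptotically an area $4$ in space and
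$8\kappa\approx5.30$ in the plane ($\kappa$ is the Laplace limit), against
$2\pi$ for the optimal sequences of $\pi$ pulses. The geometric phases are
evaluated as well.
\end{abstract}

\section{INTRODUCTION}

A spin-$1/2$ in a homogeneous magnetic field ${\bf B}(t)$ is described by a
two-component ket driven by the Hamiltonian
$H(t)=-\mu{\bf B}(t)\cdot{\bf S}$, with ${\bf S}=\hbar\bs/2$. In practice
$\mu$, or equivalently the scale of the field, is known only approximately.
If $\mu_0$ is the nominal value, $\mu=\lambda\mu_0$ and
${\bf b}=\mu_0{\bf B}$, the evolution operator obeys
\be
\label{1.1}
\partial_tU(t,\lambda)=\frac{i\lambda}{2}\,{\bf b}(t)\cdot\bs\;U(t,\lambda),
\qquad U(0,\lambda)=I .
\ee

Closed solutions of (\ref{1.1}) are scarce, and many of them come from
{\it inverse techniques\/}, in which the motion is chosen first and the
field afterwards \cite{Fer97,Bar12}. Fern\'andez and Rosas-Ortiz
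\cite{Fer97,Fer99} showed in this way that the fields
\be
\label{1.2}
{\bf b}(t)=\dot\alpha\sin\chi\,(\cos\beta\,{\bf i}+\sin\beta\,{\bf j})
+(\dot\alpha\cos\chi-\dot\beta)\,{\bf k},\qquad \alpha(0)=\beta(0)=0,
\ee
are exactly solvable. When $\alpha(\tau)$ and $\beta(\tau)$ are multiples
of $2\pi$ they induce {\it evolution loops\/} (EL) in the sense of Mielnik
\cite{Mie86}, $U(\tau,1)=\pm I$, whose geometric phases can be computed.
The solution and the loop conditions, however, refer to $\lambda=1$ alone.
Can a loop be kept closed when $\lambda$ drifts, and at what price?

Let us write $U(\lambda)=U(\tau,\lambda)$, and say that an integrable field
produces $V\in SU(2)$ with {\it flatness\/} $m\geq1$ if
\be
\label{1.3}
U(\lambda)=V+O\bigl((\lambda-1)^m\bigr).
\ee
(This is often called robustness of order $m-1$.) The price is the
{\it area\/} $A=\int_0^\tau|{\bf b}|\,dt$; minimizing it is the same as
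minimizing the duration under a bound on $|{\bf b}|$. We denote by $A_m(V)$
the infimum of the areas compatible with (\ref{1.3}), and by $A_m^\perp(V)$
the infimum among the {\it transverse\/} fields, $b_3\equiv0$, which
describe resonant driving in the rotating frame. We put
${\rm tr}\,V=2\cos(\theta/2)$ with $0<\theta\leq2\pi$. The case $V=I$ is
left out because the null field produces it, so the relevant EL are those
with $V=-I$, $\theta=2\pi$.

Condition (\ref{1.3}) is usually met by composite pulses
\cite{Wim94,Bro04}. The most economical sequences of arbitrary order known
to us, due to Low, Yoder and Chuang, spend two $\pi$ pulses, that is, an
area $2\pi$, per order \cite{Low14,Low16}; a spin flip takes one $\pi$
pulse per order \cite{Tor11}. For general fields the minimum has been
sought one order at a time. Van Damme {\it et al.\/} \cite{Van17} treated
the transverse spin flip with the Pontryagin principle for $m\leq4$ and
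observed a linear growth of the area. Cao {\it et al.\/} \cite{Cao23}
estimated $A_m^\perp$ numerically for four gates, also for $m\leq4$. The
lower bounds of \cite{Kuk} concern the first order, as do the recent speed
limits for additive errors \cite{Zen25,Bal26}. As far as we know, neither
the minimum at arbitrary order nor its exact rate of growth has been found.

Our purpose is to supply both. We shall construct entire functions
$\Phi_1,\Phi_2,\dots$ such that, {\it for every $m$ and every $V\neq I$},
\be
\label{1.4}
A_m(V)=4s,\qquad s=\hbox{least positive root of }\ \Phi_m(s)=\sin(\theta/4),
\ee
while {\it for $V=e^{\pm i\theta\sigma_3/2}$, and in particular for the EL},
\be
\label{1.5}
A_m^\perp(V)=4s,\qquad
s=\hbox{positive root of }\ |\Phi_{2m}(is)|=\sin(\theta/4).
\ee
The minima are attained by analytic fields of constant modulus, for which
$U(\lambda)$ is obtained exactly at all $\lambda$. For large $m$ the EL
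satisfy
\be
\label{1.6}
c_1m^{1/3}\leq A_m(-I)-4m\leq c_2m^{1/3},\qquad
0\leq A_m^\perp(-I)-8\kappa m\leq c_3 .
\ee
Here and below the $c_j$ are positive absolute constants, and
$\kappa=0.66274\dots$ is the Laplace limit, the positive root of
$\kappa\,e^{\sqrt{1+\kappa^2}}=1+\sqrt{1+\kappa^2}$.

In Section 2 we ask which responses $U(\lambda)$ a given area allows, and
obtain the lower bounds in (\ref{1.4}) and (\ref{1.5}). In Section 3 we
build the fields which attain them, solve (\ref{1.1}) for these fields, and
discuss their loops and geometric phases. Section 4 deals with high orders,
and shows that the transverse rate $8\kappa$ suffices for every $V$.

\section{THE INVERSE METHOD}

Instead of prescribing the motion as a function of $t$, we shall prescribe
its outcome as a function of $\lambda$. For finite sequences of equal
pulses this is the viewpoint of quantum signal processing
\cite{Low16,Gil19}, where the outcome is a polynomial. For arbitrary fields
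it is an entire function.

Let $\cB_\rho$ be the class of entire functions with
$|f(z)|\leq e^{\rho|{\rm Im}\,z|}$. We need four classical facts
\cite[Theorems 6.2.4, 6.10.1, 7.5.1, 11.1.2]{Boa54}. An entire function of
exponential type at most $\rho$, bounded by $1$ on $\mathbb R$, lies in
$\cB_\rho$. A periodic member of $\cB_\rho$ is a trigonometric polynomial
with frequencies in $[-\rho,\rho]$. If $f\in\cB_{2\rho}$ is nonnegative on
$\mathbb R$, then $f=|g|^2$ on $\mathbb R$ for some $g\in\cB_\rho$.
Finally, $f\in\cB_\rho$ implies $f'/\rho\in\cB_\rho$.

Suppose that a field of area $A=4\rho$ satisfies (\ref{1.3}). For complex
$\lambda$, a ket evolving by (\ref{1.1}) obeys
$\partial_t\langle\psi|\psi\rangle
=-{\rm Im}\,\lambda\,\langle\psi|{\bf b}\cdot\bs|\psi\rangle$. Hence the
entire function $U(\lambda)$ has operator norm
$\|U(\lambda)\|\leq e^{2\rho|{\rm Im}\,\lambda|}$. Consider
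\be
\label{2.1}
f(\lambda)=\tfrac12-\tfrac14\,{\rm tr}\,[V^{-1}U(\lambda)] .
\ee
For real $\lambda$ we have $f=\|U-V\|^2/4\in[0,1]$. Thus $f\in\cB_{2\rho}$,
it vanishes to order at least $2m$ at $\lambda=1$, and
$f(0)=\sin^2(\theta/4)$. We factorize $f=|g|^2$ with $g\in\cB_\rho$, choose
the phase so that $g(0)=\sin(\theta/4)$, and replace $g$ by
$[g(z)+\overline{g(\bar z)}]/2$. The new $g$ is real on $\mathbb R$, keeps
its value at $0$, and vanishes to order at least $m$ at $1$.

For a transverse field $\sigma_3U(\lambda)\sigma_3=U(-\lambda)$. If
moreover $V$ is diagonal, then $f$ is even, so $g$ vanishes to order at
least $m$ at $-1$ too, and we may replace it by its even part.

Let $\cG_m$ be the set of the $G\in\cB_1$ which are real on $\mathbb R$ and
vanish to order at least $m$ at the origin. In the general and in the
transverse case we have found, respectively,
\begin{align}
\label{2.2}
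G(x)&=g(1-x/\rho)\in\cG_m, & G(\rho)&=\sin(\theta/4),\\
\label{2.3}
G(x)&=g\bigl(\sqrt{1+x^2/\rho^2}\,\bigr)\in\cG_{2m}\ \hbox{(even)},
& G(i\rho)&=\sin(\theta/4).
\end{align}
How fast can a member of $\cG_m$ rise from its zero?

\subsection{The Extremal Functions}

We are going to show that there is a function $\Phi=\Phi_m\in\cG_m$, of
parity $(-1)^m$, with the following properties.
\begin{itemize}
\item[(i)] {\it $\Phi$ increases strictly from $0$ to $1$ on an interval
$[0,\xi_m]$, and there $|G|\leq\Phi$ for every $G\in\cG_m$.}
\item[(ii)] {\it For even $m$, $|\Phi(iy)|$ increases strictly from $0$ to
$\infty$ on $y\geq0$, and $|G(iy)|\leq|\Phi(iy)|$ for every even
$G\in\cG_m$.}
\item[(iii)] {\it With the even entire function $D(x)=\Phi'(x)/x^{m-1}$,
there is a real, even, monic polynomial $P$ of degree $2m-2$ such that}
\be
\label{2.4}
\Phi^2+PD^2=1 .
\ee
\end{itemize}

We start from the constrained Chebyshev polynomials, familiar in the theory
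of incomplete polynomials \cite{Saf79}. Let $N=m+2k$, $k\geq1$. By the
alternation theorem for the weight $v^{m/2}$ on $[0,1]$, there is a real
polynomial $T(u)=u^mQ(u^2)$, $\deg Q=k$, with $|T|\leq1$ on $[-1,1]$ and
$T(u_j)=(-1)^j$ at points $0<u_0<\dots<u_k\leq1$. Now $T'(u)=u^{m-1}R(u^2)$
with $\deg R=k$, and every $u_j<1$ is a critical point. Therefore $u_k=1$,
and the zeros of $R$ are exactly $u_0^2,\dots,u_{k-1}^2$. It follows that
$T$ increases on $[0,u_0]$, that $|T(iy)|$ increases on $y\geq0$, and that
$1-T^2$ is divisible by $(1-u^2)R(u^2)^2$. Comparing degrees and leading
coefficients,
\[
(1-T^2)\,u^{2m-2}=N^{-2}(1-u^2)\,T'^{\,2}\,\tilde P_N(u),
\]
with $\tilde P_N$ even and monic of degree $2m-2$. The function
$\varphi_N(x)=T(\sin(x/N))$ belongs to $\cG_m$, and the last identity
becomes
\be
\label{2.5}
(1-\varphi_N^2)\,y^{2m-2}=\varphi_N'^{\,2}\,P_N(y),\qquad y=N\sin(x/N),
\ee
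where $P_N(y)=N^{2m-2}\tilde P_N(y/N)$ is again monic.

Let us compare $\varphi_N$ with any $G\in\cG_m$ such that
$G(x+\pi N)=(-1)^NG(x)$. Put $\vartheta=x/N$. Such a $G$ is a homogeneous
polynomial of degree $N$ in $\sin\vartheta,\cos\vartheta$, divisible by
$\sin^m\vartheta$. Thus $G=\sin^N\!\vartheta\;h(\cot\vartheta)$ with
$\deg h\leq2k$. We express $h$ by Lagrange interpolation at the $2k+1$
points of $0<\vartheta<\pi$ where $\sin\vartheta$ is one of the $u_j$. At
these nodes $|G|\leq1$, while $\varphi_N$ is alternately $1$ and $-1$.
Outside the interval spanned by the nodes the Lagrange basis polynomials
alternate in sign too, and so
\be
\label{2.6}
|G(x)|\leq\varphi_N(x),\qquad 0\leq x\leq x_N\equiv N\arcsin u_0 .
\ee
If $m$ and $G$ are even, then $G=u^m\tilde h(u^2)$, with $u=\sin\vartheta$
and $\deg\tilde h\leq k$. The same argument, with the nodes $u_j^2$ and the
point $u^2=-\sinh^2(y/N)$, gives
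\be
\label{2.7}
|G(iy)|\leq|\varphi_N(iy)|,\qquad y\geq0 .
\ee

Take in (\ref{2.6}) $G=\sin^m(jx/N)$, where $j$ is the largest odd integer
not exceeding $N/m$. Since $\varphi_N<1$ on $[0,x_N)$, we get
$x_N\leq\pi N/(2j)$, which stays bounded as $k\to\infty$. By Montel's
theorem there is a subsequence along which $x_N\to\xi_m$ and
$\varphi_N\to\Phi\in\cG_m$, uniformly on compact sets. The limit is not
constant, because $\Phi(0)=0$ and $\Phi(\xi_m)=1$. It inherits both
monotonicity properties, which are strict by analyticity. Evaluating
(\ref{2.5}) at $2m-1$ real points where $\Phi'\neq0$, we see that the
coefficients of $P_N$ converge. This proves (iii).

It remains to remove the periodicity of $G$, which we do by Levitan's
periodization \cite{Akh56}. For $G\in\cB_1$ and $N>2m$ put
\be
\label{2.8}
G_N(x)=\sum_{j\in\mathbb Z}(-1)^{Nj}\,w\Bigl(\frac xN+j\pi\Bigr)\,
G\Bigl(\bigl(1-\tfrac{2m}N\bigr)(x+j\pi N)\Bigr),\qquad
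w(\vartheta)=\Bigl(\frac{\sin\vartheta}{\vartheta}\Bigr)^{2m}.
\ee
For real $\vartheta$ we have $\sum_jw(\vartheta+j\pi)\leq
\sum_j\sin^2\vartheta/(\vartheta+j\pi)^2=1$, and for complex $\vartheta$
the sum of the moduli is $O(e^{2m|{\rm Im}\,\vartheta|})$. Hence
$G_N\in\cB_1$. Clearly $G_N(x+\pi N)=(-1)^NG_N(x)$, and parity is
preserved. The terms with $j\neq0$ vanish to order $2m$ at the origin and
add up to $O(N^{-2m})$ on compact sets. Thus $G_N\to G$, and $G_N\in\cG_m$
whenever $G\in\cG_m$. Applying (\ref{2.6}) and (\ref{2.7}) to $G_N$ and
passing to the limit, we obtain the inequalities in (i) and (ii). The
choice $G=\sin^m(x/m)$ shows that $|\Phi(iy)|\to\infty$, and the proof is
complete.

Notice that (i) determines $\Phi_m$ uniquely, so the whole sequence
$\varphi_N$ converges. By (\ref{2.4}), on $[0,\xi_m]$ the limit is
$\Phi_m(x)=\sin\int_0^xy^{m-1}P(y)^{-1/2}dy$. For $m=1,2$ it is elementary.
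In terms of the ordinary Chebyshev polynomials, $T(u)$ is then
$(-1)^kT_N(u)$ and $-T_{k+1}\bigl(c-(1+c)u^2\bigr)$, $c=\cos(\pi/N)$,
respectively, whence
\be
\label{2.9}
\Phi_1(x)=\sin x,\qquad \Phi_2(x)=-\cos\sqrt{x^2+\pi^2/4}\,.
\ee

Let us return to the spin. Property (i) applied to (\ref{2.2}), and
property (ii) applied to (\ref{2.3}), give $\rho\geq s$, with $s$ as in
(\ref{1.4}) and (\ref{1.5}) respectively. {\it No admissible field has an
area smaller than $4s$.}

\section{THE DIRECT METHOD}

We shall now exhibit fields of area $4s$ and solve (\ref{1.1}) for them.
The two problems are handled together by setting
\[
F(x)=\Phi(y),\qquad C(x)=D(y),\qquad \Pi(x)=P(y),
\]
with the following choices:
\begin{align*}
\hbox{general case:}&\quad \Phi=\Phi_m, & y&=x-s, & d&=m-1;\\
\hbox{transverse case:}&\quad \Phi=\Phi_{2m}, & y&=\sqrt{x^2-s^2}, & d&=2m-1.
\end{align*}
In the second case $\Phi$, $D$ and $P$ are even, so the square root is
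harmless. In both cases $F$ and $C$ are entire and real on $\mathbb R$,
$\Pi$ is a monic polynomial of degree $2d$, and
\be
\label{3.1}
F^2+\Pi C^2=1,\qquad F(0)^2=\sin^2(\theta/4),\qquad
F(s\lambda)=O\bigl((\lambda-1)^m\bigr).
\ee
Also $|F|\leq1$ on $\mathbb R$ (for imaginary $y$ this follows from (ii)),
and therefore $\Pi\geq0$ there.

We need the behaviour of these functions at infinity. For large complex $y$
the branch $\sqrt P\sim y^{\deg P/2}$ is single valued. Put
$\omega=y^{\deg P/2}/\sqrt P=1+O(y^{-2})$. Then $\Phi'=\omega\sqrt PD$, and
differentiation of (\ref{2.4}) gives $(\sqrt PD)'=-\omega\Phi$. Hence
$e^{-iy}(\sqrt PD+i\Phi)$ has logarithmic derivative
$i(\omega-1)=O(y^{-2})$. Integrating along rays, and using $y=x+O(1)$, we
find that
\be
\label{3.2}
E\equiv\sqrt\Pi\,C+iF\quad\hbox{satisfies}\quad
\bigl(e^{-ix}E\bigr)^{\pm1}=O(1),\qquad |x|\to\infty,
\ee
where $\sqrt\Pi\sim x^d$.

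Let $q$ be the monic polynomial whose zeros are those of $\Pi$ in the lower
half-plane, together with the real ones at half their multiplicity. On the
real axis $\Pi=|q|^2$. We define a polynomial
${\bf p}(t,x)=\sum_{j=0}^d{\bf p}_j(t)\,x^j$ with real vector coefficients
by the initial value ${\bf p}(0,x)=({\rm Re}\,q,\,0,\,{\rm Im}\,q)$, where
the real and imaginary parts are taken on the coefficients, and by the
equations below. {\it Our family of fields is}
\be
\label{3.3}
{\bf b}(t)=s\,{\bf p}_d(t),\qquad \dot{\bf p}_0=0,\qquad
\dot{\bf p}_j={\bf p}_{j-1}\times{\bf p}_d\quad(1\leq j\leq d).
\ee
Systems of this form are known as the stationary flows of the Heisenberg
chain and vortex filament hierarchies \cite{Tak77,Lan91}, and equations of
the same kind arise from the Pontryagin principle \cite{Van17}. The initial
data, which in \cite{Van17} must be searched for, are here fixed by $\Phi$.

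The system (\ref{3.3}) says that $\dot{\bf p}=x\,{\bf p}\times{\bf p}_d$.
It conserves ${\bf p}\cdot{\bf p}=\Pi$, so its solution is bounded and
analytic for all $t$, and $|{\bf b}|=s$. In the transverse case $\Pi$ is
even and $d$ is odd, which gives $q(-x)=-\overline{q(x)}$ for real $x$.
Thus at $t=0$ the ${\bf p}_j$ are horizontal for odd $j$ and vertical for
even $j$. This property is preserved by (\ref{3.3}), and the field is
indeed transverse.

Put $x=s\lambda$ and $L(t,x)={\bf p}(t,x)\cdot\bs$, so that $L^2=\Pi I$.
The commutation rules of the Pauli matrices turn (\ref{3.3}) into
$\dot L=(ix/2)[{\bf p}_d\cdot\bs,L]$, whence
$U(t,\lambda)L(0,x)=L(t,x)U(t,\lambda)$. For large complex $x$ we introduce
the projectors
\[
\Lambda_\pm(t)=\tfrac12\bigl(I\pm L(t,x)/\sqrt\Pi\,\bigr)
=\tfrac12\bigl(I\pm{\bf p}_d(t)\cdot\bs\bigr)+O(1/x).
\]
The matrices $W_\pm(t)=e^{\mp ixt/2}\,U(t,\lambda)\Lambda_\pm(0)$ satisfy
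$W_\pm=\Lambda_\pm(t)W_\pm$, and consequently
\[
\dot W_\pm=\frac{ix}{2}\,({\bf p}_d\cdot\bs\mp I)\,\Lambda_\pm(t)\,W_\pm .
\]
Since $({\bf p}_d\cdot\bs\mp I)(I\pm{\bf p}_d\cdot\bs)=0$, the coefficient
of this equation is bounded as $|x|\to\infty$, uniformly in $t$. By
Gronwall's inequality, $W_\pm(t)$ is bounded as $|x|\to\infty$ for each $t$.

Now consider the entire matrix function
\be
\label{3.4}
M(x)=C(x)L(0,x)+iF(x)I .
\ee
By (\ref{3.1}) its inverse is $CL(0,x)-iFI$, which is entire too, and which
acts on the ranges of $\Lambda_+(0)$ and $\Lambda_-(0)$ as $E^{-1}$ and
$-E$ respectively. For any positive integer $j$ we then have
\[
U(2j,\lambda)\,M(x)^{-j}=(e^{ix}E^{-1})^j\,W_+(2j)+(-e^{-ix}E)^j\,W_-(2j).
\]
The left side is entire in $x$, and the right side is bounded at infinity
by (\ref{3.2}). By Liouville's theorem it is constant, and its value at
$x=0$ yields {\it the exact solution}
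\be
\label{3.5}
U(2j,\lambda)=M(0)^{-j}\,M(s\lambda)^j\qquad\hbox{for all }\lambda .
\ee

Let us stop the field at $\tau=4$, when its area is $4s$. Since
$M^2=(1-2F^2)I+2iFC\,L(0,x)$, equations (\ref{3.1}) and (\ref{3.5}) show
that $U(1)=M(0)^{-2}$, that ${\rm tr}\,U(1)=2\cos(\theta/2)$, and that for
all real $\lambda$
\be
\label{3.6}
\|U(\lambda)-U(1)\|=2\,|F(s\lambda)| ,
\ee
which is $O((\lambda-1)^m)$. Elements of $SU(2)$ with equal traces are
conjugate, so in the general case a rigid rotation of the field makes
$U(1)=V$. In the transverse case $L(0,0)$ is a multiple of $\sigma_3$, so
$U(1)=e^{\pm i\theta\sigma_3/2}$, and the sign can be reversed by turning
the field through $\pi$ around ${\bf i}$. Together with Section 2,
{\it this proves (\ref{1.4}) and (\ref{1.5})}.

\subsection{Evolution Loops and Geometric Phases}

For $\theta=2\pi$ the fields (\ref{3.3}) induce EL of flatness $m$ and of
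least area. Their phases require no integration. If
$U(\lambda)|\psi\rangle=e^{i\phi}|\psi\rangle$, the Aharonov--Anandan phase
\cite{Aha87} is $\gamma=\phi+\hbar^{-1}\int_0^\tau\langle H\rangle\,dt$.
Differentiating (\ref{1.1}) with respect to $\lambda$ we get
$U^\dagger(\lambda)U'(\lambda)=(i/2)\int_0^\tau
U^\dagger(t,\lambda)\,{\bf b}\cdot\bs\,U(t,\lambda)\,dt$, and thus
\be
\label{3.7}
\gamma=\phi+i\lambda\,\langle\psi|U^\dagger(\lambda)U'(\lambda)|\psi\rangle .
\ee
This is the known link between robustness and vanishing dynamical phases
\cite{Ich12}. For our EL with $m\geq2$ it gives $\gamma=\pi$ for
{\it every\/} initial state at $\lambda=1$. At neighbouring $\lambda$ the
cyclic states have $\gamma=\pi+O((\lambda-1)^{m-1})$, modulo $2\pi$. For
other targets $\pi$ is replaced by $\pm\theta/2$. Conversely,
$U^\dagger U'$ is traceless, so an EL which gives all states the same
geometric phase has flatness $2$, and that phase is nonzero only if $V=-I$.

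The lowest orders follow from (\ref{2.9}):
\be
\label{3.8}
A_1=\theta,\qquad A_1^\perp=\sqrt{\theta(4\pi-\theta)},\qquad
A_2=\sqrt{\theta(4\pi+\theta)} .
\ee
The first two are the known minima without robustness (see \cite{Boo12}).
The third shows that {\it an EL giving all states the same nonzero
geometric phase needs an area of at least $2\sqrt3\,\pi$}. The
corresponding field (\ref{3.3}) has $s=\sqrt3\,\pi/2$,
${\bf p}_1(0)={\bf i}$ and ${\bf p}_0=(-s,0,\pi/2)$, so it precesses
uniformly around ${\bf p}_0$. Up to a rigid rotation it is the field
(\ref{1.2}) with $\chi=\pi/3$, $\alpha=\pi t/2$, $\beta=\pi t$. This
particular loop of \cite{Fer99} is therefore optimal among all fields for
$m=2$, and (\ref{3.3}) continues it to every $m$.

\subsection{Spin Flips}

Suppose that we only require the transition probability to be
$P_{+\to-}=1-O((\lambda-1)^{2m})$. For a field of area $A$, the amplitude
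$\langle+|U(\lambda)|+\rangle$ lies in $\cB_{A/2}$, equals $1$ at
$\lambda=0$, vanishes to order at least $m$ at $\lambda=1$, and is even if
the field is transverse. It can play the role of $g$ in Section 2, with
$\rho=A/2$ and $\theta=2\pi$. Hence $A\geq2s$, where $4s$ is the least area
of the corresponding EL.

This bound is attained at $\tau=2$. The derivation of (\ref{3.5}) holds for
any real initial polynomial with ${\bf p}\cdot{\bf p}=\Pi$, and we now
choose one with no third component. In the general case we take
$({\rm Re}\,q,{\rm Im}\,q,0)$. In the transverse case we regard $\Pi$ as a
polynomial in $v=x^2$. Since $|\Phi(is)|=1$, (ii) and (\ref{3.1}) show that
$\Pi\geq0$ for $v\geq0$ and $\Pi\leq0$ for $v\leq0$. Thus
$\Pi=v|q_1(v)|^2$ with $q_1$ monic, and we take
$x\,({\rm Re}\,q_1(x^2),{\rm Im}\,q_1(x^2),0)$. This has only odd,
horizontal coefficients, so the field is again transverse. In both cases
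$F(0)^2=1$ forces $C(0)L(0,0)=0$, that is, $M(0)=\pm iI$. Then (\ref{3.5})
with $j=1$ gives the Rabi-type formula
\be
\label{3.9}
P_{+\to-}(\lambda)=1-F(s\lambda)^2 .
\ee
{\it At every order, the least area of a spin flip is exactly one half of
that of an EL, both for general and for transverse fields.}

\section{LOOPS OF HIGH ORDER}

To see how the minima grow we shall enclose $\Phi_m$ between an elementary
majorant and Bessel functions. The majorant is the one appearing in
Kapteyn's inequality \cite[\S8.7]{Wat44}. In the plane cut along the real
rays $|\zeta|\geq1$, let
\[
\Omega(\zeta)=\frac{\zeta\,e^{r}}{1+r},\qquad r=\sqrt{1-\zeta^2},\qquad
{\rm Re}\,r>0 .
\]
Its only zero is a simple one at the origin, $|\Omega|=1$ on the cuts, and
${\rm Re}\,r\geq|{\rm Im}\,\zeta|$. For $G\in\cG_m$ the quotient
$G(m\zeta)/\Omega(\zeta)^m$ is therefore analytic and bounded, with modulus
at most $1$ on the cuts. By the Phragm\'en--Lindel\"of principle,
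\be
\label{4.1}
|G(z)|\leq|\Omega(z/m)|^m,\qquad G\in\cG_m .
\ee

On $0<\zeta\leq1$ we have
$\log\Omega=r-{\rm artanh}\,r\leq-r^3/3\leq-(1-\zeta)^{3/2}/3$. Put
$\ell=-\log\sin(\theta/4)$, which vanishes for the EL. If the root in
(\ref{1.4}) has $s<m$, then (\ref{4.1}) gives $m(1-s/m)^{3/2}\leq3\ell$. On
the other hand, the Bessel function $J_m$ takes its largest modulus on
$\mathbb R$ at its first positive critical point
$j'_m=m+0.8086\ldots m^{1/3}+O(m^{-1/3})$
(see \cite[\S15.31]{Wat44} and \cite[\S10.21]{DLMF}). Applying (i) to
$J_m/J_m(j_m')$ we get $s\leq\xi_m\leq j_m'$. Altogether,
\be
\label{4.2}
4m-4(3\ell)^{2/3}m^{1/3}\ \leq\ A_m(V)\ \leq\ 4j'_m .
\ee

For the EL we have $s=\xi_m\geq m$, and a term of order $m^{1/3}$ is really
present. Indeed, $\log|\Omega|=O(|1-\zeta|^{3/2})$ near $\zeta=1$, so for
large $m$ (\ref{4.1}) bounds $\Phi_m$ by an absolute constant on the disc
$|z-m|\leq2m^{1/3}$. Cauchy's estimate gives $|\Phi_m''|\leq c_4m^{-2/3}$
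on the disc of half that radius. Suppose that
$\xi_m\leq m+\varepsilon m^{1/3}$ with $0<\varepsilon\leq1$. Taylor's
formula at the maximum $\xi_m$, and (\ref{4.1}), would give
\[
1-2c_4\varepsilon^2\leq\Phi_m(m-\varepsilon m^{1/3})
\leq\exp(-\varepsilon^{3/2}/3),
\]
which is false for a small enough fixed $\varepsilon$. The first half of
(\ref{1.6}) follows.

For transverse fields the relevant function is
\[
\eta(y)=\log|\Omega(iy)|=\sqrt{1+y^2}+\log\frac{y}{1+\sqrt{1+y^2}} ,
\]
which has $\eta(\kappa)=0$ and $\eta'=\sqrt{1+y^2}/y>1$. It also governs
the modified Bessel functions, since
$I_n(ny)\sim(2\pi n)^{-1/2}(1+y^2)^{-1/4}e^{n\eta(y)}$ as $n\to\infty$,
uniformly in $y>0$ \cite[Eq.~10.41.3]{DLMF}. Hence, for
$0\leq a\leq\kappa n$,
\be
\label{4.3}
|G(i(\kappa n-a))|\leq e^{-a}\quad(G\in\cG_n),\qquad
I_n(\kappa n+a)\geq c_5\,n^{-1/2}e^{a} .
\ee

Take $n=2m$. The first inequality shows that the root in (\ref{1.5}) has
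$s\geq\kappa n-\ell$. For an upper bound we apply (ii) to a multiple of the
even function
\[
J_{n+1}'(x)=\frac1\pi\int_0^\pi\sin\vartheta\,
\sin\bigl((n+1)\vartheta-x\sin\vartheta\bigr)\,d\vartheta\ \in\ \cG_n .
\]
Let $x>0$ and $0<u<1$. On the interval where $\sin\vartheta>u$ the second
derivative of the phase exceeds $xu$, so by van der Corput's lemma
\cite[Ch.~VIII, Prop.~2]{Ste93} the integral of the oscillating factor over
that interval has modulus at most $8(xu)^{-1/2}$. Integrating over $u$
gives $|J'_{n+1}(x)|\leq16/(\pi\sqrt x)$. We use this for $x\geq n/2$, and
the bound $\Omega(1/2)^n$ from (\ref{4.1}) for $x\leq n/2$. Thus
$|J_{n+1}'|\leq c_6n^{-1/2}$ on $\mathbb R$. As
$|J'_{n+1}(iy)|=[I_n(y)+I_{n+2}(y)]/2$, (ii) and (\ref{4.3}) yield
$|\Phi_n(i(\kappa n+a))|\geq c_5e^a/(2c_6)$, which exceeds $1$ for a
suitable constant $a$ and all large $n$. Absorbing the remaining $n$ into
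the constant,
\be
\label{4.4}
8\kappa m-4\ell\ \leq\ A_m^\perp(e^{\pm i\theta\sigma_3/2})\ \leq\
8\kappa m+c_3 ,
\ee
and the proof of (\ref{1.6}) is complete.

By Section 3.2, the least area of a transverse spin flip is
$4\kappa m+O(1)$, with $4\kappa\approx0.844\pi$. This accounts for the
linear growth noticed by Van Damme {\it et al.\/} \cite{Van17}, whose
values for $m=2,3,4$ are $1.86\pi$, $2.71\pi$ and $3.56\pi$.

\subsection{Arbitrary Rotations with Transverse Fields}

Does the rate $8\kappa$ suffice when $V$ is not diagonal? To answer this we
borrow a theorem of quantum signal processing (\cite{Low16};
\cite[Theorems 3 and 5]{Gil19}). {\it Let $X(\vartheta)$, $Y(\vartheta)$ be
real homogeneous polynomials of degree $N$ in $\cos\vartheta,\sin\vartheta$,
with $X$ even, $Y$ odd and $X^2+Y^2\leq1$. Then $X$ and $Y$ are the
coefficients of $I$ and $i\sigma_1$ in a product
$e^{i\phi\sigma_3}\prod_{j=1}^Ne^{i\vartheta\,{\bf e}_j\cdot\bs}$, with
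$\phi$ real and horizontal unit vectors ${\bf e}_j$.}

The theorem extends to real $X,Y\in\cB_{2\rho}$ with the same parities and
the same bound. We apply (\ref{2.8}) to both functions, in the variable
$x=2\rho\lambda$ and with $N$ even. The weights are then nonnegative with
sum at most $1$, so the bound is preserved. With
$\vartheta=2\rho\lambda/N$, the theorem provides transverse fields of unit
modulus on $[0,4\rho]$. Along a subsequence the angles $\phi$ converge and
the fields converge weak-$*$. The evolution operators converge too, by the
Arzel\`a--Ascoli theorem applied to the integral form of (\ref{1.1}). We
obtain a transverse field of area at most $4\rho$ for which $X$ and $Y$ are
the coefficients of $I$ and $i\sigma_1$ in $e^{i\phi\sigma_3}U(\lambda)$.
Here $\cos\phi=X(0)$, and conjugation by $\sigma_1$ lets us choose the sign
of $\phi$.

To select $X$ and $Y$, let $n=2m+2$ be large, $\rho=\kappa n+3\log n$, and
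\[
K(\lambda)=\frac{J_n\bigl(\rho\sqrt{\lambda^2-1}\,\bigr)^2}{(\lambda^2-1)^4},
\qquad
h_j(\lambda)=\frac1{Z_j}\int_0^\lambda u^j(1-u^2)K(u)\,du\quad(j=1,2),
\]
with $Z_j$ fixed by $h_j(1)=1$. The function $K$ is entire, even,
nonnegative on $\mathbb R$ and of type $2\rho$, with zeros of order $2m-2$
at $\pm1$. So $h_1$ is even, $h_2$ is odd, and
$h_j=1+O((\lambda-1)^{2m})$. We claim that
\be
\label{4.5}
0\leq h_2\leq h_1\leq1,\qquad\lambda\geq0 .
\ee
Both functions increase up to $\lambda=1$ and decrease afterwards. The
difference $h_1-h_2$ vanishes at $0$ and at $1$, and it decreases only on
the interval $(Z_2/Z_1,1)$; hence it is nonnegative. It remains to check
that $h_2(\infty)\geq0$. Since $\kappa<2/e$, for large $n$ we have
$\rho\leq2n/e$. The bounds $|J_n(x)|\leq1$ and $|J_n(x)|\leq(x/2)^n/n!$
then give $|J_n(\rho y)|\leq\min(1,y^n)$, and
\[
\int_1^\infty u^2(u^2-1)K\,du
=\int_0^\infty\sqrt{1+y^2}\;y^{-5}J_n(\rho y)^2\,dy
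\leq\sqrt2\,\bigl(\tfrac14+\tfrac13\bigr)<1 .
\]
On the other hand, keeping only $0\leq u\leq1/n$ we get
$Z_2\geq I_n(\rho-1)^2/(3n^3)$, which tends to infinity by (\ref{4.3}).
This proves (\ref{4.5}).

Up to a rotation of the field around ${\bf k}$, any target has the form
$V=e^{-i\phi\sigma_3}e^{i\delta\sigma_1}$. We take
\[
X=(1-h_1)\cos\phi+h_1\cos\delta,\qquad Y=h_2\sin\delta .
\]
By (\ref{4.5}) the point $(X,Y)$ lies in the triangle with vertices
$(\cos\phi,0)$ and $(\cos\delta,\pm\sin\delta)$, so $X^2+Y^2\leq1$. For the
resulting field,
$\frac12{\rm tr}\,[V^{-1}U]=X\cos\delta+Y\sin\delta=1+O((\lambda-1)^{2m})$,
which is (\ref{1.3}) in view of (\ref{2.1}). Therefore, {\it uniformly in
$V$},
\be
\label{4.6}
A_m^\perp(V)\leq8\kappa m+O(\log m).
\ee

The rate is exact for the NOT gate $V=i\sigma_1$ as well. For an admissible
transverse field of area $A$, the coefficient $Y$ of $i\sigma_1$ in $U$ is
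an odd member of $\cB_{A/2}$ with $Y=1+O((\lambda-1)^{2m})$. Hence
$G(x)=(2/A)\,Y'(\sqrt{1+4x^2/A^2}\,)$ belongs to $\cG_n$, now with
$n=4m-2$. As $Y'=1$ somewhere in $(0,1)$, we have $G(iy)=2/A$ for some
$0<y<A/2$. If $A/2<\kappa n$, (\ref{4.3}) gives
$\kappa n-A/2\leq\log(A/2)\leq\log(\kappa n)$. Thus
$A_m^\perp(i\sigma_1)=8\kappa m+O(\log m)$.

\medskip

To summarize, the fields (\ref{3.3}) induce evolution loops and arbitrary
rotations with any prescribed flatness, their final evolution operator
(\ref{3.5}) is known for all values of the magnetic moment, and their area
is the least possible. For general fields this settles the problem for
every target and every order. For transverse fields it does so for the
loops, the rotations around ${\bf k}$ and the spin flips, and the NOT gate
is settled up to a logarithmic term. For the remaining transverse targets,
(\ref{4.2}) and (\ref{4.6}) place the cost per order between $4$ and
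$8\kappa<2\pi$, but we have not determined its value.

\begin{thebibliography}{99}

\bibitem{Fer97} D.J. Fern\'andez C. and O. Rosas-Ortiz, Phys. Lett. A
{\bf 236}, 275 (1997).

\bibitem{Bar12} E. Barnes and S. Das Sarma, Phys. Rev. Lett. {\bf 109},
060401 (2012).

\bibitem{Fer99} D.J. Fern\'andez C. and O. Rosas-Ortiz, {\it Evolution
loops and spin-1/2 systems}, arXiv:quant-ph/9910008.

\bibitem{Mie86} B. Mielnik, J. Math. Phys. {\bf 27}, 2290 (1986).

\bibitem{Wim94} S. Wimperis, J. Magn. Reson. A {\bf 109}, 221 (1994).

\bibitem{Bro04} K.R. Brown, A.W. Harrow and I.L. Chuang, Phys. Rev. A
{\bf 70}, 052318 (2004).

\bibitem{Low14} G.H. Low, T.J. Yoder and I.L. Chuang, Phys. Rev. A
{\bf 89}, 022341 (2014).

\bibitem{Low16} G.H. Low, T.J. Yoder and I.L. Chuang, Phys. Rev. X {\bf 6},
041067 (2016).

\bibitem{Tor11} B.T. Torosov and N.V. Vitanov, Phys. Rev. A {\bf 83},
053420 (2011).

\bibitem{Van17} L. Van Damme, Q. Ansel, S.J. Glaser and D. Sugny,
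{\it Robust optimal control of two-level quantum systems},
arXiv:1704.07653.

\bibitem{Cao23} X. Cao, J. Cui, M.H. Yung and R.-B. Wu, {\it Robust control
of single-qubit gates at the quantum speed limit}, arXiv:2309.05360.

\bibitem{Kuk} S. Kukita, H. Kiya and Y. Kondo, {\it Lower bound on
operation time of composite quantum gates robust against pulse length
error}, arXiv preprint.

\bibitem{Zen25} J. Zeng and X.-H. Deng, {\it Fundamental costs of
noise-robust quantum control: speed limits and complexity},
arXiv:2510.07183.

\bibitem{Bal26} L. Balada Gaggioli, {\it Time-optimal robust quantum
control for partially known errors}, arXiv:2610.21596.

\bibitem{Gil19} A. Gily\'en, Y. Su, G.H. Low and N. Wiebe, {\it Quantum
singular value transformation and beyond}, arXiv:1806.01838.

\bibitem{Boa54} R.P. Boas, {\it Entire Functions}, Academic Press, New York
(1954).

\bibitem{Saf79} E.B. Saff and R.S. Varga, Trans. Amer. Math. Soc.
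{\bf 249}, 163 (1979).

\bibitem{Akh56} N.I. Achieser, {\it Theory of Approximation}, Ungar, New
York (1956).

\bibitem{Tak77} L.A. Takhtajan, Phys. Lett. A {\bf 64}, 235 (1977).

\bibitem{Lan91} J. Langer and R. Perline, J. Nonlinear Sci. {\bf 1}, 71
(1991).

\bibitem{Aha87} Y. Aharonov and J. Anandan, Phys. Rev. Lett. {\bf 58}, 1593
(1987).

\bibitem{Ich12} T. Ichikawa, M. Bando, Y. Kondo and M. Nakahara, Phil.
Trans. R. Soc. A {\bf 370}, 4671 (2012).

\bibitem{Boo12} A.D. Boozer, Phys. Rev. A {\bf 85}, 012317 (2012).

\bibitem{Wat44} G.N. Watson, {\it A Treatise on the Theory of Bessel
Functions}, 2nd ed., Cambridge University Press (1944).

\bibitem{DLMF} F.W.J. Olver {\it et al.\/} (eds.), {\it NIST Handbook of
Mathematical Functions}, Cambridge University Press (2010).

\bibitem{Ste93} E.M. Stein, {\it Harmonic Analysis}, Princeton University
Press (1993).

\end{thebibliography}

\end{document}
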